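# Tempered overfitting of minimum-norm ReLU networks in fixed dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two-layer ReLU networks of minimum weight norm overfit noisy data in a *tempered* way in every fixed dimension $d\ge3$. As the sample grows, their $L^p$ error stays between two constant multiples of the noise level, for all $1\le p<2d/(d+1)$. To our knowledge, such a result was previously available only for $d=1$. It holds for every interpolating network whose norm is within a constant factor of the minimum, and for this class the range of $p$ is exact. We also bound the clean test error of maximum-margin networks above and below by powers of the label-flipping probability. The key step is a leave-one-out bound on the inverse of the ReLU kernel matrix.

## 1 Introduction

Neural networks are often trained until they fit noisy labels exactly, and yet they still predict usefully (Zhang et al., 2017). Mallinar et al. (2022) call such overfitting *benign* if the excess risk vanishes as the sample grows, *catastrophic* if it diverges, and *tempered* if it does neither. Their experiments suggest that neural networks are tempered.

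A standard model for a trained network is the interpolating network with the smallest weights. It describes the limit of vanishing weight decay, and its classification analogue arises from gradient flow on wide networks (Chizat and Bach, 2020). Joshi et al. (2024) and Kornowski et al. (2023) proved tempered overfitting for this model with one-dimensional inputs. Both analyses describe the network between consecutive data points on the line, and they leave higher fixed dimensions open.

In this paper, we treat every dimension $d\ge 3$. We determine the norm needed to fit the noise up to a constant factor, and show that this norm is too small for the network either to confine the noise to narrow spikes or to be large on much of the domain.

### 1.1 Contributions

- Our main result (Theorem 1) shows that all near-minimum-norm interpolants have $L^p$ error of the exact order of the noise level when $1\le p<2d/(d+1)$. For every larger $p$, and at the endpoint, some of them have diverging error. The regression function need only be square integrable.
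- For classification with flip probability $\alpha$, we place the clean test error of near-maximum-margin networks between $\alpha^{3/2}$ and $\alpha^{d/(d+3)}\log^2(1/\alpha)$, up to constants (Theorem 2). The clean classifier is arbitrary.
- Both results rest on a bound for the inverse of the ReLU kernel matrix (Theorem 3). It leads to the exact order $\sigma n^{(d+3)/(2d)}$ of the norm needed to fit $n$ labels with noise level $\sigma$.

### 1.2 Related work

The closest results are the two univariate analyses above, which we compare with ours in Section 3.2. Harel et al. (2024) prove tempered overfitting for threshold networks with binary weights. For kernel and Sobolev interpolation in fixed dimension, inconsistency was shown by Rakhlin and Zhai (2019), Buchholz (2022), Haas et al. (2023) and Karhadkar et al. (2026), and upper bounds were given by Barzilai and Shamir (2024). We follow Haas et al. and Karhadkar et al. in treating approximate minimisers. Li et al. (2026) study minimum-norm network interpolation of noiseless data.

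Our starting point comes from Modell (2024), who, following Tao and Vu (2011), studies individual entries of a spectral function of a kernel matrix by deleting one data point and estimating the distance between a random vector and a subspace. We apply this strategy to the inverse matrix, as in the negative second moment identity of Tao and Vu (2010). None of the estimates of these papers is needed here.

Several other ingredients are borrowed. The link between ReLU networks, the Radon transform and Sobolev smoothness $(d+3)/2$ is due to Bach (2017), Ongie et al. (2020) and Mao et al. (2024). The entropy exponents $2d/(d+1)$ and $2d/(d+3)$ are known for threshold and ReLU networks (Siegel and Xu, 2024). Local polynomial reproduction and bumps placed in empty balls are standard in scattered data approximation (Narcowich et al., 2005; Krieg and Sonnleitner, 2024). We also use a halving argument of Alon et al. (2021).

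### 1.3 Constants and likely events

We write $a\lesssim b$ for $a\le Cb$. Unless stated otherwise, the positive constants $c,C$ depend only on the quantities $d,\kappa,B,p$ introduced below. An event holds *with high probability* if its probability tends to one as $n\to\infty$, at a rate which may depend on the data distribution. It holds *with overwhelming probability* if its complement has probability $O(n^{-r})$ for every $r$. Events which quantify over networks are projections of Borel sets, and we complete the probability space so that they are measurable.

## 2 Setup

We observe i.i.d. pairs $(x_i,y_i)_{i=1}^n$. The inputs have law $\rho$ on a compact subset $\mathcal X$ of the closed unit ball of $\mathbb R^d$. We write $\|\cdot\|_p$ for the norm of $L^p(\rho)$, and $\|f\|_{\rm emp}^2=n^{-1}\sum_if(x_i)^2$.

A *network* is a function
$$f(x)=\sum_j a_j(w_j\cdot x+b_j)_+$$
with any finite number of terms. Its weight norm is
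$$\|f\|_{\rm wt}=\inf\tfrac12\sum_j\big(a_j^2+|w_j|^2+b_j^2\big)=\inf\sum_j|a_j|\,|(w_j,b_j)|,$$
where the infima run over all representations of $f$.

Some authors leave the biases unpenalised, and some add an unpenalised affine skip connection. We let $R$ be any of the four resulting seminorms. The smallest of them is
$$V(f)=\inf\Big\{\sum_j|a_j||w_j| : f-\sum_ja_j(w_j\cdot x+b_j)_+\text{ is affine}\Big\},$$
so $V\le R\le\|\cdot\|_{\rm wt}$. For $A>0$, let $\mathcal F_A$ be the set of networks with $V(f)\le A$.

For $B\ge1$, define
$$N_n=\inf\{R(f):f(x_i)=y_i\ \forall i\},\qquad \mathcal I_B=\{f:f(x_i)=y_i\ \forall i,\ R(f)\le BN_n\}.$$
Thus $\mathcal I_1$ is the set of minimum-norm interpolants. For labels in $\{\pm1\}$, define $\mathcal M_B$ in the same way, with the constraints $y_if(x_i)\ge1$ in both formulas. Then $\mathcal M_1$ is the set of maximum-margin networks. Throughout, we put
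$$h=n^{-1/d},\qquad M=n^{(d+3)/(2d)},\qquad p_d=\frac{2d}{d+1}.$$
Note that $(hM)^{p_d}=M^{2d/(d+3)}=n$.

## 3 Risk bounds

We keep the dimension $d\ge3$ and the data distribution fixed, and let $n\to\infty$. We use one hypothesis on the inputs, together with one of two hypotheses on the labels.

| | Hypothesis |
|---|---|
| (D) | For some $\kappa\in(0,1]$, $\rho$ has a Lebesgue density with values in $[\kappa,1/\kappa]$ on $\mathcal X$. For all $x\in\mathcal X$ and $0<\ell\le1$, the part of $\mathcal X$ within distance $\ell$ of $x$ contains a ball of radius $\kappa\ell$. |
| (N) | $\mathbb Ey^2<\infty$ and $\sigma^2:=\mathbb E(y-f^*(x))^2>0$, where $f^*$ is the regression function. |
| (F) | For some measurable $g:\mathcal X\to\{\pm1\}$, the label is $g(x)$, flipped independently with probability $\alpha\in(0,1/2)$. |

Under (N), the noise may depend on $x$. We put $\beta=\mathbb E|y-f^*(x)|/\sigma\in(0,1]$.

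**Theorem 1.** *Let $d\ge3$ and $B\ge1$, and suppose that (D) and (N) hold. Then, with high probability,*
$$c\,\sigma M\le N_n\le C\sigma M.\tag{1}$$

*(a) If $1\le p<p_d$, then with high probability every $f\in\mathcal I_B$ satisfies*
$$c\,\sigma\le\|f-f^*\|_p\le C\sigma .$$
*If $R=\|\cdot\|_{\rm wt}$, then also $\mathbb E\sup_{f\in\mathcal I_B}\|f-f^*\|_p^p\le C\sigma^p$ for all large $n$.*

*(b) If $p_d\le p<\infty$ and $B>1$, then with high probability some $f\in\mathcal I_B$ satisfies*
$$\|f-f^*\|_p\ge c\,(B-1)\,\sigma\,n^{1/p_d-1/p}(\log n)^{1/d+1/p}.$$

*The constants $c$ may also depend on $\beta$.*

**Theorem 2.** *Let $d\ge3$ and $B\ge1$, and suppose that (D) and (F) hold. Then, with high probability, every $f\in\mathcal M_B$ satisfies*
$$c\,\alpha^{3/2}\le\rho\{x:g(x)f(x)\le0\}\le C\alpha^{d/(d+3)}\log^2(1/\alpha).$$

### 3.1 Special cases

Every convex body satisfies the geometric part of (D), as one sees by shrinking an inscribed ball towards $x$. So uniform inputs on a ball or a cube are covered.

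Suppose that $y=f^*(x)+\varepsilon$ with independent Gaussian noise. The function $t\mapsto\mathbb E|t-\varepsilon|$ is even, strictly convex and 1-Lipschitz. By Jensen's inequality and Theorem 1(a) with $p=1$, the absolute test loss of every $f\in\mathcal I_B$ satisfies, with high probability,
$$(1+c)\,\mathbb E|\varepsilon|\le\mathbb E_{x,y}|f(x)-y|\le C\,\mathbb E|\varepsilon|.$$

In classification, Theorem 2 excludes benign overfitting at every noise level. For $\alpha$ below a constant, it also keeps the error below that of random guessing.

### 3.2 Comparison with univariate networks

For $d=1$ and Lipschitz targets, Joshi et al. (2024) show that the exact minimiser with a skip connection is tempered for $1\le p<2$. For the zero target with Gaussian noise, they show that it is catastrophic for $p\ge2$. They also find that its expected risk is infinite. Our range $p<p_d$ approaches theirs as $d$ grows. It covers all approximate minimisers and all square-integrable targets.

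For $d=1$ and $g\equiv1$, Kornowski et al. (2023) bound the clean error between $c\alpha^5$ and $C\alpha^{1/2}$ at KKT points of the margin problem, and show that it has order $\alpha$ at local minima. They prove benign overfitting when $d$ exceeds roughly $n^2$, and explore the intermediate dimensions by experiment. Theorem 2 gives polynomial bounds for near-optimal networks in every fixed dimension $d\ge3$.

## 4 Proofs of Theorems 1 and 2

We first bound the cost of interpolation. We then state the uniform estimates which turn this into risk bounds, deferring their proofs to the appendix.

### 4.1 The inverse kernel matrix

Let $\tau$ be the uniform probability measure on $\mathbb S^{d-1}\times[-2,2]$, and let $\phi_x(w,b)=(w\cdot x-b)_+$. Let $K$ be the kernel matrix with entries $K(i,j)=\langle\phi_{x_i},\phi_{x_j}\rangle_{L^2(\tau)}$. Put $s=(d+3)/2$. Fix a smooth radial function $\psi\ge0$, compactly supported in the open unit ball, with $\psi(0)=1$. The following standard facts are proved in Appendix A.

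**Lemma 1.** *(i) For every real $u\in C_c^\infty(\mathbb R^d)$ there is $a\in L^2(\tau)$ such that $u(x)=\langle a,\phi_x\rangle$ for $|x|\le1$ and $\|a\|_{L^2(\tau)}\lesssim\|u\|_{H^s(\mathbb R^d)}$.*

*(ii) If $u=\psi((\cdot-z)/\ell)$ with $0<\ell\le1$, then this $a$ satisfies $\|a\|_{L^1(\tau)}\lesssim1/\ell$.*

*(iii) Given $a\in L^2(\tau)$ and finitely many finite measures on the unit ball, there is a network $f$ with $\|f\|_{\rm wt}\le\sqrt5\,\|a\|_{L^1(\tau)}$ which has the same integrals against them as $x\mapsto\langle a,\phi_x\rangle$.*

Let $K^{(i)}$ be the principal minor obtained by deleting the $i$th point. When $K$ is invertible,
$$\frac1{K^{-1}(i,i)}=\frac{\det K}{\det K^{(i)}}=\operatorname{dist}\big(\phi_{x_i},\operatorname{span}\{\phi_{x_j}:j\ne i\}\big)^2.$$
To bound this distance from below, we exhibit a short vector which is orthogonal to the subspace and has inner product one with $\phi_{x_i}$. These vectors come from localised functions, so they control the whole inverse as well as its diagonal.

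**Theorem 3.** *Let $d\ge3$ and suppose that (D) holds. Define*
$$W_i=\prod_{j\ne i:\ |x_j-x_i|<2h}\frac{8h^2}{|x_j-x_i|^2}.$$
*Then $\mathbb E[W_i^{5/4}\mid x_i]\le C$. Moreover, almost surely $K$ is invertible and*
$$K^{-1}\preceq C\,n^{3/d}\operatorname{diag}(W_1,\dots,W_n).$$

*Proof.* By independence,
$$\mathbb E[W_i^{5/4}\mid x_i]\le\Big(1+\frac1{\kappa n}\int_{|z|<2}\big(8/|z|^2\big)^{5/4}dz\Big)^{n-1}\le C.$$
The integral is finite because $d>5/2$.

The inputs are almost surely distinct. Put $z_{ij}=(x_j-x_i)/h$ and
$$U_i(z)=\psi(z)\prod_{j\ne i:\ |z_{ij}|<1}\Big(1-\frac{z\cdot z_{ij}}{|z_{ij}|^2}\Big),\qquad u_i(x)=U_i\Big(\frac{x-x_i}h\Big).$$
Then $u_i(x_j)=\delta_{ij}$.

Let $m_i$ be the number of $j\ne i$ with $|z_{ij}|<2$. On the unit ball, each affine factor and its gradient are bounded by $2/|z_{ij}|$. For a multi-index $\lambda$ with $|\lambda|\le d$, the product rule gives
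$$(1+m_i)\,|\partial^\lambda U_i|^2\lesssim(1+m_i)^{2d+1}\prod_{j\ne i:\ |z_{ij}|<1}\frac4{|z_{ij}|^2}\lesssim W_i,$$
where the last step uses $(1+m_i)^{2d+1}\lesssim2^{m_i}$.

Given $v\in\mathbb R^n$, let $u=\sum_iv_iu_i$. A point in the support of $u_i$ lies in at most $1+m_i$ of the supports. Applying Cauchy–Schwarz pointwise and integrating,
$$h^{2|\lambda|}\|\partial^\lambda u\|_{L^2(\mathbb R^d)}^2\lesssim h^d\sum_iW_iv_i^2\qquad(|\lambda|\le d).$$
Since $s\le d$ and $h\le1$, we have $(1+|\xi|^2)^s\le h^{-2s}(1+|h\xi|^2)^d$. By Plancherel's theorem,
$$\|u\|_{H^s}^2\lesssim h^{d-2s}\sum_iW_iv_i^2=n^{3/d}\sum_iW_iv_i^2 .$$

By Lemma 1(i), the system $\langle a,\phi_{x_i}\rangle=v_i$ has a solution whose squared norm obeys the same bound. As $v$ is arbitrary, $K$ is invertible. The least squared norm of a solution is $v^\top K^{-1}v$, which proves the claim. ∎

The affine factors matter. Bumps with disjoint supports, as used by Buchholz (2022) and Karhadkar et al. (2026), give the right order when $s<3d/4$, which here would require $d\ge7$.

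By Lemma 1(iii), every $v\in\mathbb R^n$ is interpolated by a network $f$ with
$$\|f\|_{\rm wt}^2\le5\,v^\top K^{-1}v\lesssim M^2\cdot\frac1n\sum_iW_iv_i^2.\tag{2}$$

**Corollary 1.** *Let $(x_i,e_i)$ be i.i.d. with $x_i\sim\rho$ and $\mathbb Ee_i^2\le\varsigma^2$, where $\varsigma>0$. With high probability, some network $f$ satisfies $f(x_i)=e_i$ for all $i$ and $\|f\|_{\rm wt}\le C\varsigma M$.*

*Proof.* Let $S=n^{-1}\sum_iW_ie_i^2$ and $S_T=n^{-1}\sum_i(W_i\wedge T)(e_i^2\wedge T)$. Given $x_i$, the variables $W_i$ and $e_i$ are independent. Hence $\mathbb ES\lesssim\varsigma^2$, and uniformly in $n$,
$$\mathbb E(S-S_T)\lesssim T^{-1/4}\varsigma^2+\mathbb E(e_1^2-T)_+ .$$

Resampling one observation changes only its own term of $S_T$ and the terms whose input is within $2h$ of its old or new input. The number of these terms has bounded second moment, and each changes by at most $T^2/n$. The Efron–Stein inequality gives $\operatorname{Var}S_T\lesssim T^4/n$. Therefore
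$$\mathbb P(S>\mathbb ES+2\varsigma^2)\le\varsigma^{-4}\operatorname{Var}S_T+\varsigma^{-2}\,\mathbb E(S-S_T).$$
Let $n\to\infty$ and then $T\to\infty$, and apply (2). ∎

### 4.2 Uniform bounds for networks

Linear functionals $L_1,\dots,L_k$ are *$\gamma$-shattered* by $\mathcal F_A$ if there are thresholds $r_i$ such that, for every $\omega\in\{\pm1\}^k$, some $f\in\mathcal F_A$ has $\omega_i(L_if-r_i)\ge\gamma$ for all $i$. A *difference of length $\ell$* is a functional given by a finite sum
$$Lf=\sum_jc_j\big(f(z_j)-f(z)\big),\qquad\sum_j|c_j||z_j-z|\le\ell .$$

**Lemma 2.** *Suppose that $\mathcal F_A$ $\gamma$-shatters $k$ functionals.*

*(i) If they are differences of length $\ell$, then $k\lesssim1+(A\ell/\gamma)^{p_d}$.*

*(ii) If they are evaluations at points of the unit ball, then $k\lesssim1+(A/\gamma)^{2d/(d+3)}$.*

A *partial labelling* is a map with values in $\{0,1,*\}$. The *dimension* of a class of partial labellings is the largest size of a set on which it realises every $\{0,1\}$-pattern. In our applications, the label is $*$ wherever we do not specify it. For $k\ge1$, put
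$$H(k,m)=2k\log^2\big(e\max\{m/k,1\}\big).$$

**Lemma 3.** *Let $\mathcal H$ be a class of partial labellings of dimension at most $k$.*

*(i) For any $m$ points, there are at most $e^{H(k,m)}$ vectors in $\{0,1\}^m$ such that each $\eta\in\mathcal H$ agrees with one of them wherever $\eta\ne*$.*

*(ii) Let $P_m$ be the empirical measure of $m$ i.i.d. draws from $P$, and let $u\ge1$. With probability at least $1-2e^{-u}$, every $\eta\in\mathcal H$ satisfies*
$$P(\eta=1)\le4P_m(\eta\ne0)+36\,\frac{H(k,2m)+u}m .$$

These lemmas are proved in Appendices B and C. They yield the next two results, proved in Appendices D and E. The first controls a network away from the data, and the second rules out narrow spikes.

**Proposition 1.** *Suppose that (D) holds and $1\le p<p_d$. With overwhelming probability, every network $f$ satisfies*
$$\|f\|_p\lesssim\|f\|_{\rm emp}+V(f)/M.$$

**Proposition 2.** *Let $z_1,\dots,z_m$ be i.i.d. from any probability measure $\nu$ on the unit ball, and let $A>0$. With probability at least $1-Ce^{-cm}$, every $f\in\mathcal F_A$ with $f(z_i)\le-1$ for all $i$ satisfies*
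$$\nu(f<-1/2)\ge c\min\{1,\ m^{(d+3)/2}A^{-d}\}.$$
*Here the constants depend only on $d$.*

### 4.3 Proof of Theorem 1

By scaling, we may take $\sigma=1$. Networks are dense in $L^2(\rho)$. Fix a network $f_0$ with $\|f_0-f^*\|_2\le\gamma$, where $\gamma\le\beta^2/48$ will be chosen below. The residuals $e_i=y_i-f_0(x_i)$ satisfy $\mathbb Ee_i^2\le2$.

By Corollary 1, with high probability $N_n\le\|f_0\|_{\rm wt}+CM\lesssim M$. This is the upper bound in (1). Together with the law of large numbers, it shows that with high probability every $f\in\mathcal I_B$ satisfies
$$V(f-f_0)\le CM,\qquad\|f-f_0\|_{\rm emp}\le2.\tag{3}$$
The constant does not depend on $\gamma$, since $f_0$ is fixed and $M\to\infty$.

*Upper bounds in (a).* Proposition 1 and (3) give $\|f-f_0\|_p\lesssim1$. Since $p<2$, it follows that $\|f-f^*\|_p\lesssim1$.

For the expectation, (2) gives $\mathbb EN_n^2\lesssim M^2$ for large $n$. On the event of Proposition 1, every $f\in\mathcal I_B$ satisfies
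$$\|f-f_0\|_p\lesssim\Big(\frac1n\sum_ie_i^2\Big)^{1/2}+\frac{BN_n+\|f_0\|_{\rm wt}}M,$$
and the right side has bounded second moment. Off that event, we use $\sup_{\mathcal X}|f|\le\sqrt2\,\|f\|_{\rm wt}\le\sqrt2BN_n$. By Hölder's inequality, this case contributes $o(1)$ to the $p$th moment.

*Lower bound in (a).* The noise $\varepsilon=y-f^*(x)$ is centred, so
$$\beta/2=\mathbb E\varepsilon_-\le\beta/4+\mathbb P(\varepsilon<-\beta/4)^{1/2}.$$
Combining this with Chebyshev's inequality for $f_0-f^*$,
$$\pi:=\mathbb P(e_1<-\beta/8)\ge\beta^2/16-64\gamma^2/\beta^2\ge\beta^2/32.$$

Let $\nu$ be the law of $x_1$ given $e_1<-\beta/8$, so that $\rho\ge\pi\nu$. Conditionally on the set of indices with $e_i<-\beta/8$, the corresponding inputs are i.i.d. from $\nu$. With high probability there are at least $\pi n/2$ of them.

Apply Proposition 2 to $8(f-f_0)/\beta$, with $A=8CM/\beta$ taken from (3). Since $M^d=n^{(d+3)/2}$, we obtain $\nu(f-f_0<-\beta/16)\ge c$. Thus $\|f-f_0\|_1\ge c_1$, where $c_1>0$ does not depend on $\gamma$. Choosing $\gamma\le c_1/2$ gives $\|f-f^*\|_p\ge\|f-f^*\|_1\ge c_1/2$.

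*Lower bound in (1).* Let $y'$ be a conditionally independent copy of $y$ given $x$. Then $\mathbb E|y-y'|\ge\beta$ and $\mathbb E|y-y'|^2=2$, so $\mathbb P(|y-y'|>\beta/2)\ge\beta^2/8$. By the triangle inequality, every measurable function $f$ has
$$\mathbb P(|f(x)-y|>\beta/4)\ge\beta^2/16.\tag{4}$$

For $f\in\mathcal F_{c_0M}$, label $(x,y)$ by $1$ if $f(x)-y>\beta/4$, and by $0$ if $f(x)-y\le0$. By Lemma 2(ii), this class has dimension at most $k=C(1+(c_0/\beta)^{2d/(d+3)}n)$. The same holds with $y-f(x)$ in place of $f(x)-y$.

By Lemma 3(ii), with high probability every interpolant in $\mathcal F_{c_0M}$ satisfies
$$\mathbb P(|f(x)-y|>\beta/4)\le72\,\big(H(k,2n)+\log n\big)/n.$$
For small $c_0$ and large $n$, this contradicts (4). Hence $N_n\ge c_0M$.

*Part (b).* Let $\ell=c(\log n/n)^{1/d}$, with $c$ so small that balls of radius $\ell$ have $\rho$-mass at most $(\log n)/(4n)$. The set $\mathcal X$ contains $\gtrsim\ell^{-d}$ disjoint balls of this radius. Each contains no input with probability at least $n^{-1/2}$, and these events are pairwise negatively correlated. By Chebyshev's inequality, with high probability one of the balls is empty.

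Apply Lemma 1(ii) to the bump supported in that ball. Then apply Lemma 1(iii), with the point masses at the inputs and Lebesgue measure on the ball. We obtain a network $f_1$ which vanishes at all inputs, has $\|f_1\|_{\rm wt}\lesssim1/\ell$, and has integral $\ell^d\int\psi$ over the ball. By Jensen's inequality, $\|f_1\|_p\gtrsim\ell^{d/p}$.

Take an interpolant $f$ with $R(f)\le(B+1)N_n/2$, and put $t=(B-1)N_n/(2\|f_1\|_{\rm wt})$. Both networks $f\pm tf_1$ belong to $\mathcal I_B$. One of them has $L^p$ distance from $f^*$ at least
$$t\|f_1\|_p\ge c\,(B-1)M\ell^{1+d/p},$$
by (1). This is the claimed bound. ∎

### 4.4 Proof of Theorem 2

Fix a network $f_0$ with $\|f_0-g\|_2\le\sqrt\alpha$, so that $\mathbb E(y-f_0(x))^2\le9\alpha$. By Corollary 1, with high probability some network of norm $\lesssim\sqrt\alpha M$ interpolates the labels. This network meets the margin constraints, so $\mathcal M_B\subset\mathcal F_A$ with $A=C\sqrt\alpha M$.

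For $f\in\mathcal F_A$, label $x$ by $1$ if $g(x)f(x)\le0$, and by $0$ if $g(x)f(x)\ge1$. By Lemma 2(ii), the dimension is at most $k=C(1+\alpha^{d/(d+3)}n)$. If $f\in\mathcal M_B$, only flipped observations can receive a label other than $0$. With high probability there are at most $2\alpha n$ of those. Lemma 3(ii) with $u=\log n$ now gives the upper bound.

For the lower bound, assume by symmetry that $\rho(g=1)\ge1/2$, and let $\nu=\rho(\cdot\mid g=1)$. With high probability, at least $\alpha n/4$ observations have $g(x_i)=1$ and $y_i=-1$. Given their indices, their inputs are i.i.d. from $\nu$. Every $f\in\mathcal M_B$ is at most $-1$ at these inputs, so Proposition 2 gives
$$\rho(gf\le0)\ge\tfrac12\nu(f<-1/2)\gtrsim\min\big\{1,(\alpha n)^{(d+3)/2}(\sqrt\alpha M)^{-d}\big\}=\alpha^{3/2}.\qquad∎$$

## 5 Limitations and open problems

### 5.1 Limitations of the theory

*Dimension two.* Our results do not cover $d=2$. Close pairs of inputs make $\mathbb EW_i$ infinite there, because $\int_{|z|<1}|z|^{-2}dz$ diverges.

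*Optimisation.* We treat networks whose norm is within a constant factor of the global minimum. We make no claim about arbitrary KKT points, or about whether gradient descent finds such a network.

### 5.2 Open problems

*Square loss.* Theorem 1(b) shows that, for every $B>1$, some member of $\mathcal I_B$ has diverging square loss. It does not decide the behaviour of the exact minimiser for $p\ge p_d$. An upper bound in this range would have to use more than near-optimality.

*The noise profile.* The exponents in Theorem 2 do not match. The univariate results suggest that the error of the exact maximum-margin network has order $\alpha$.

# Appendix

## A Proof of Lemma 1

(i) Fourier inversion in polar coordinates gives
$$u(x)=c_d\int_{\mathbb S^{d-1}}F_w(w\cdot x)\,dw,\qquad F_w(t)=\int_{\mathbb R}|r|^{d-1}\hat u(rw)e^{irt}dr,$$
where each $F_w$ is real and smooth. Fix a smooth function $\chi$, supported in $(-2,2)$ and equal to one on $[-1,1]$. For $|t|\le1$, Taylor's formula gives
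$$F_w(t)=\int_{-2}^2(\chi F_w)''(b)\,(t-b)_+\,db .$$
We may therefore take $a(w,b)$ to be a constant multiple of $(\chi F_w)''(b)$. By Plancherel's theorem,
$$\|a\|^2_{L^2(\tau)}\lesssim\iint(1+r^2)^2|r|^{2d-2}|\hat u(rw)|^2dr\,dw=2\int(1+|\xi|^2)^2|\xi|^{d-1}|\hat u(\xi)|^2d\xi\lesssim\|u\|_{H^s}^2 .$$

(ii) Here $F_w(t)=F((t-w\cdot z)/\ell)$ for a fixed function $F$, and both $F$ and $F'$ are bounded. The function $r\mapsto|r|^{d+1}\hat\psi(rw)$ and its first two derivatives are integrable, so $|F''(t)|\lesssim(1+t^2)^{-1}$. The product rule gives $\int|(\chi F_w)''|\lesssim1/\ell$.

(iii) We may assume that $a\ne0$. Let $\Phi(w,b)$ be the vector of integrals of $x\mapsto(w\cdot x-b)_+$ against the given measures. The target vector, divided by $\|a\|_{L^1(\tau)}$, is the barycentre of a probability measure on the compact finite-dimensional set $\{\pm\Phi(w,b)\}$. It is therefore a finite convex combination of points of this set. Since $|(w,b)|\le\sqrt5$, the claim follows. ∎

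## B Proof of Lemma 2

We use three known results.

1. For a fixed function $g_0$ and a vector space $G$ of functions of dimension at most $d$, the sets $\{g_0+g>0\}$, $g\in G$, have VC dimension at most $d$ (Wenocur and Dudley, 1981).
2. A class of sets of VC dimension at most $d$ has $L^1(Q)$ covering numbers at most $e(d+1)(2e/\epsilon)^d$ for $0<\epsilon<1$, for every probability measure $Q$ (Haussler, 1995).
3. Suppose that a class of functions bounded by one has $L^2(Q)$ covering numbers at most $C\epsilon^{-v}$ for $0<\epsilon<1$. Then its convex hull has log-covering numbers at most $C'\epsilon^{-2v/(v+2)}$, where $C'$ depends only on $C$ and $v$ (van der Vaart and Wellner, 1996, Theorem 2.6.9).

By scaling a nonzero coordinate of the normal vector to $\pm1$, the open half-spaces split into $2d$ classes of the kind in result 1. Their signed indicators thus have $L^2(Q)$ covering numbers $\lesssim\epsilon^{-2d}$. The convex hull $\mathcal C$ of these signed indicators has log-covering numbers $\lesssim\epsilon^{-p_d}$, uniformly in $Q$.

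(i) Write each $f\in\mathcal F_A$ as an affine function plus $f^\circ=\sum_ja_j(w_j\cdot x+b_j)_+$, with $w_j\neq0$ and $\sum_j|a_j||w_j|\le2A$. Each coordinate of
$$G_f(x)=\sum_ja_jw_j\mathbf 1\{w_j\cdot x+b_j>0\}$$
belongs to $2A\,\mathcal C$. For all $z,z'$,
$$f^\circ(z')-f^\circ(z)=\int_0^1G_f\big(z+t(z'-z)\big)\cdot(z'-z)\,dt .$$

Let $Q_i$ be the mixture of the uniform distributions on the segments defining $L_i$, with weights proportional to $|c_j||z_j-z|$. Let $Q$ be the average of the $Q_i$. For $f,\tilde f\in\mathcal F_A$, Jensen's inequality gives
$$\frac1k\sum_i(L_if^\circ-L_i\tilde f^\circ)^2\le\ell^2\|G_f-G_{\tilde f}\|^2_{L^2(Q)} .$$
So the vectors $(L_if^\circ)_{i\le k}$ are covered, in root mean square and at radius $\gamma/4$, by $\exp\{C(1+(A\ell/\gamma)^{p_d})\}$ centres.

Let $f$ realise a sign pattern $\omega$, and let $v$ be a centre for $f$. Then $|L_if^\circ-v_i|<\gamma$ for all but at most $k/16$ indices. Wherever this holds, $\omega_i$ is the sign of $v_i-r_i+L_i(f-f^\circ)$.

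The $L_i$ vanish on constants. Hence, by result 1 and Sauer's lemma, varying the affine part produces at most $(k+1)^d$ positivity patterns for each centre. A Hamming ball of radius $k/16$ has at most $2^{k/2}$ elements. Therefore
$$2^k\le2^{k/2}(k+1)^d\exp\{C(1+(A\ell/\gamma)^{p_d})\},$$
which proves (i).

(ii) Assume that $k\ge2$. Divide $[-1,1]^d$ into $\lfloor(k/2)^{1/d}\rfloor^d$ equal cubes, and pair up the points within each cube. This gives at least $k/4$ disjoint pairs, each at distance $\lesssim k^{-1/d}$. Their differences are $2\gamma$-shattered. By (i), $k\lesssim1+(Ak^{-1/d}/\gamma)^{p_d}$, which rearranges to (ii). ∎

## C Proof of Lemma 3

(i) We follow Alon et al. (2021). If $k>m$, take all $2^m$ vectors. Otherwise, for $\mathcal G\subset\mathcal H$, let $S(\mathcal G)$ be the number of subsets of $\{1,\dots,m\}$ on which $\mathcal G$ realises every pattern. Then $1\le S(\mathcal G)\le(em/k)^k$ for nonempty $\mathcal G$, and $S(\emptyset)=0$.

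For an index $i$, let $\mathcal G_0$ and $\mathcal G_1$ be the subclasses with label $0$ and $1$ at $i$. A set counted for either subclass omits $i$ and is counted for $\mathcal G$. If it is counted for both, its union with $\{i\}$ is also counted for $\mathcal G$. Thus $S(\mathcal G)\ge S(\mathcal G_0)+S(\mathcal G_1)$.

Given $\eta\in\mathcal H$, start with $\mathcal G=\mathcal H$ and scan the indices in order. At index $i$, let $b$ maximise $S(\mathcal G_b)$, taking $b=0$ in a tie. If $\eta(i)=1-b$, output $1-b$, mark $i$, and replace $\mathcal G$ by $\mathcal G_{1-b}$. Otherwise output $b$.

The output agrees with $\eta$ wherever $\eta\ne*$, and it is determined by the set of marks. Each mark at least halves $S(\mathcal G)$, and $\eta$ always stays in $\mathcal G$. So there are at most $r=k\log_2(em/k)$ marks. Since $r\ge k$, the number of possible sets of marks is at most $(em/k)^r\le e^{H(k,m)}$.

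(ii) Put $v=18(H(k,2m)+u)$. Suppose that $\eta$ violates the bound, so that $mP(\eta=1)>4a+2v$ with $a=mP_m(\eta\ne0)$. Draw an independent second sample of size $m$. By Chebyshev's inequality, with probability at least $1/2$ it contains more than $2a+v$ points with $\eta=1$.

Apply (i) to the combined sample. In the case just described, one of the resulting vectors has sums $b$ and $b'$ over the two samples with $b'>2b+v$. This implies $b+b'>v$ and $b'-b>(b+b')/3$.

Now exchange the $i$th points of the two samples independently with probability $1/2$. This preserves the joint law. For a fixed vector, $b+b'$ is unchanged, and $b'-b$ is a sum of at most $b+b'$ independent signs. By Hoeffding's inequality, the two inequalities above hold with probability at most $e^{-v/18}$. The probability of a violation is therefore at most $2e^{H(k,2m)-v/18}=2e^{-u}$. ∎

## D Proof of Proposition 1

By homogeneity, it suffices to show that $\|f\|_p\lesssim1$ whenever $\|f\|_{\rm emp}\le1$ and $V(f)\le M$. We use the first $\lfloor n/2\rfloor$ inputs to build local affine approximations, and the remaining inputs to test them.

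For $4\le t\le n$, put $\ell=h\log t$, which is at most one for large $n$. A *cell* is a nonempty intersection of $\mathcal X$ with a half-open grid cube of side $\ell$. There are $\lesssim\ell^{-d}\le n$ cells, each of $\rho$-mass $\lesssim\ell^d$.

### D.1 Local affine approximation

For each cell, (D) provides a ball in $\mathcal X$ of radius $\kappa\ell$, lying within distance $\ell$ of a point of the cell. Let $z$ be its centre. Inside it, take $d+1$ *small balls* of radius $\kappa\ell/(8d)$, centred at $z$ and at the $d$ translates of $z$ by $\kappa\ell/2$ along the coordinate axes.

Let $v_0,\dots,v_d$ be points of these small balls, in order. The matrix with columns $2(v_j-v_0)/(\kappa\ell)$ is within $1/2$ of the identity in operator norm. Hence the barycentric coordinates $c_j(x)$ of any $x$ in the cell satisfy $\sum_j|c_j(x)|\le C_0$.

Call a cell *good* if each of its small balls contains an input from the first half of the sample. Take the first such inputs as its *anchors* $v_j$. For $x$ in a good cell, define
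$$L_xf=f(x)-\sum_jc_j(x)f(v_j).$$
This is a difference of length $C\ell$ which vanishes on affine functions. In particular, $|L_xf|\lesssim\ell\,V(f)$.

There are $N\lesssim\ell^{-d}$ small balls. Each has mass $\gtrsim\ell^d$, and each point lies in at most $C_1$ of them. So any $j$ given small balls all miss the first half of the sample with probability at most $\theta^j$, where
$$\theta=\exp(-c\log^dt)\lesssim t^{-2}.$$
The probability that some $j$ of them do so is at most $(eN\theta/j)^j$. Taking $j=\lceil e^2N\theta+\log^2n\rceil$, we find that with overwhelming probability
$$\rho(\text{union of the cells which are not good})\lesssim t^{-2}+n^{-1}\log^{d+2}n.\tag{5}$$

For $t=n$, a union bound shows that all cells are good with overwhelming probability. Since $|f(x_i)|\le\sqrt n$ for every $i$, we then have
$$\sup_{\mathcal X}|f|\lesssim\sqrt n+Mh\log n\lesssim n^{1/p_d}\log n.\tag{6}$$

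### D.2 A tail bound

Fix $t$, condition on the first half of the sample, and put $t'=(C_0+1)t$. For a set $J$ of cells and $f\in\mathcal F_M$, define a partial labelling $\eta_{f,J}$ as follows. It is $0$ on the cells in $J$ and on the cells which are not good. Elsewhere, it is $1$ if $L_xf>2t'$ and $0$ if $L_xf\le t'$.

We have $(M\ell)^{p_d}=n\log^{p_d}t$. For fixed $J$, Lemma 2(i) therefore bounds the dimension by $k=C(1+nt^{-p_d}\log^2t)$. With $m=\lceil n/2\rceil$, this gives
$$H(k,2m)\lesssim\log^2t+nt^{-p_d}\log^4t.$$

The logarithm of the number of sets $J$ with $|J|\le C_1n/t^2$ is $\lesssim nt^{-2}\log t$. Apply Lemma 3(ii) to the second half of the sample for each such $J$, taking $u$ to be this logarithm plus $\log^2n$. With overwhelming probability, for all these $J$ and all $f\in\mathcal F_M$,
$$\rho(\eta_{f,J}=1)\lesssim P_m(\eta_{f,J}\ne0)+t^{-p_d}\log^4t+n^{-1}\log^2n.\tag{7}$$

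Now suppose also that $\|f\|_{\rm emp}\le1$, so that at most $n/t^2$ inputs have $|f(x_i)|>t$. Let $J$ be the set of good cells which have such an input as an anchor. Then $|J|\le C_1n/t^2$, and these cells have total mass $\lesssim t^{-2}\log^dt$.

On the other good cells, $|f(x)-L_xf|\le C_0t$. Consequently $\eta_{f,J}(x_i)\ne0$ forces $f(x_i)>t$, and so $P_m(\eta_{f,J}\ne0)\le2t^{-2}$. On the same cells, $f(x)>3t'$ forces $\eta_{f,J}(x)=1$. Applying (7) to $f$ and $-f$, and using (5) and $p_d<2$, we conclude that
$$\rho(|f|>3t')\lesssim t^{-p_d}\log^4t+n^{-1}\log^{d+2}n.\tag{8}$$

With overwhelming probability, (6) and (8) hold for all the networks under consideration and all powers of two $t\in[4,n]$. By (6), only $t\lesssim n^{1/p_d}\log n=o(n)$ contribute to $\|f\|_p$. Hence
$$\|f\|_p^p\lesssim1+\sum_{j\ge2}j^4\,2^{j(p-p_d)}+n^{p/p_d-1}(\log n)^{p+d+2}\lesssim1,$$
because $p<p_d$. ∎

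## E Proof of Proposition 2

We may assume that $m$ exceeds a large constant. Put $\ell=c_0m^{1/p_d}/A$, where $c_0>0$ is small. Partition the unit ball into $N\lesssim1+\ell^{-d}$ cells of diameter at most $\ell$, and discard those of $\nu$-measure zero. Write $Q(z)$ for the cell containing $z$. Given the sample, draw $z_i'$ independently from $\nu(\cdot\mid Q(z_i))$. The pairs $(z_i,z_i')$ are independent, and each is exchangeable.

Let $\mathcal E$ be the event that some $f\in\mathcal F_A$ has $f(z_i')-f(z_i)\ge1/2$ for at least $7m/8$ indices. To bound its probability, fix the pairs with a reference orientation $(a_i,b_i)$, and orient them by independent fair bits. Label $i$ by $1$ if $f(b_i)-f(a_i)\ge1/2$, and by $0$ if $f(b_i)-f(a_i)\le-1/2$.

By Lemma 2(i), the dimension is at most $k=C(1+c_0^{p_d}m)$. Thus $H(k,m)\le m/8$ for small $c_0$ and large $m$. On $\mathcal E$, one of the vectors from Lemma 3(i) agrees with at least $7m/8$ of the bits. Hoeffding's inequality gives
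$$\mathbb P(\mathcal E)\le e^{m/8}e^{-9m/32}=e^{-5m/32}.$$

Next, put
$$\delta=\frac m{1024(m+N)},\qquad Z=\sup_{S:\ \nu(S)\le\delta}\ \sum_i\nu(S\mid Q(z_i)).$$
Let $m_Q$ be the number of sample points in the cell $Q$. Since $\sum_Q\nu(Q)\nu(S\mid Q)^2\le\nu(S)$, Cauchy–Schwarz gives $Z^2\le\delta\sum_Qm_Q^2/\nu(Q)$. Therefore
$$\mathbb EZ\le\sqrt{\delta(m^2+mN)}=m/32.$$
Changing one $z_i$ changes $Z$ by at most one. By McDiarmid's inequality, $\mathbb P(Z>m/16)\le e^{-m/512}$.

Suppose that $Z\le m/16$, and that some $f\in\mathcal F_A$ has $f(z_i)\le-1$ for all $i$ but $\nu(f<-1/2)\le\delta$. Given the $z_i$, the number of indices with $f(z_i')<-1/2$ has mean at most $m/16$. By Markov's inequality, it is at most $m/8$ with probability at least $1/2$, and in that case $\mathcal E$ occurs.

Such a network therefore exists with probability at most $e^{-m/512}+2e^{-5m/32}$. Finally,
$$\delta\gtrsim\min\{1,m\ell^d\}\gtrsim\min\{1,m^{(d+3)/2}A^{-d}\}.\qquad∎$$
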